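\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cau}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{{\rm dist}}
\newcommand{\SH}{{\mathbf{SH}}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Reading the smoothness of a quasidisk from the Beurling transform of its characteristic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

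\begin{abstract}
We prove that the Beurling transform of the characteristic function of a bounded chord-arc domain $\Omega$ lies in $F^s_{p,q}(\Omega)$ if and only if the unit normal lies in $B^{s-1/p}_{p,p}(\partial\Omega)$, for all $1<p<\infty$, $1\leq q\leq\infty$ and $s>1/p$. Necessity was known for $s\leq 1$ and boundaries with small Lipschitz constant. When $sp\geq 2$ it suffices to assume that $\Omega$ is a quasidisk. We also determine the quasidisks on which the Beurling transform is bounded in $F^s_{p,q}$ for $sp>2$, and in $W^{1,p}$ for every $1<p<\infty$.
\end{abstract}

\section{Introduction}
Let $1<p<\infty$, $1\leq q\leq\infty$ and $s>0$. For a domain $\Omega\subset\C$, the Triebel-Lizorkin space $F^s_{p,q}(\Omega)$ consists of the restrictions to $\Omega$ of the functions in $F^s_{p,q}(\C)$, with the quotient norm (see \cite{Tri83}). We write $W^{s,p}=F^s_{p,2}$ and $B^s_{p,p}=F^s_{p,p}$. The Cauchy and Beurling transforms are
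$$\Cau f(z)=\frac1\pi\int_\C\frac{f(\zeta)}{z-\zeta}\,dA(\zeta),\qquad \B f(z)=-\frac1\pi\,{\rm p.v.}\int_\C\frac{f(\zeta)}{(z-\zeta)^2}\,dA(\zeta),$$
so that $\db\Cau f=f$ and $\partial\Cau f=\B f$. The truncation $\B_\Omega f:=\B(\chi_\Omega f)|_\Omega$ governs the regularity of quasiconformal mappings whose Beltrami coefficient is supported in $\overline\Omega$. It need not preserve smoothness: at a corner, $\B\chi_\Omega$ has a logarithmic singularity.

We are interested in finding the domains on which smoothness is preserved. The H\"older scale was studied in \cite{MOV}. In the Sobolev scale, the theorems of $T(1)$ type in \cite{CMO,PT,PS,DGW} reduce the question to the behavior of $\B_\Omega$ on polynomials, and first of all to that of $\B\chi_\Omega$. The link between this function and the outward unit normal $N$ was found by Cruz and Tolsa.

\begin{theorem}[\cite{CT}, \cite{Tol}]\label{theoKnown}
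Let $\Omega$ be a bounded Lipschitz domain, $1<p<\infty$ and $1/p<s\leq1$. If $N\in B^{s-1/p}_{p,p}(\partial\Omega)$, then $\B\chi_\Omega\in W^{s,p}(\Omega)$. The converse holds if $\partial\Omega$ is $C^1$ or has a small enough Lipschitz constant.
\end{theorem}

Later Prats \cite{Pra17} showed that, for $n\in\mathbb N$ and $p>2$, the condition $N\in B^{n-1/p}_{p,p}(\partial\Omega)$ makes $\B_\Omega$ bounded in $W^{n,p}(\Omega)$. The same class of boundaries is the setting of the regularity theory for quasiconformal mappings in \cite{APS}. To our knowledge, its necessity has remained open for large Lipschitz constants, and for $s>1$ even when the boundary is $C^1$. We settle both cases. The classes of curves are recalled in Definition \ref{defQuasidisk}.

\begin{theorem}\label{theoMain}
Let $1<p<\infty$, $1\leq q\leq\infty$ and $s>1/p$. Let $\Omega$ be a bounded quasidisk, and if $sp<2$ assume also that $\partial\Omega$ is chord-arc. Then the following are equivalent:
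\begin{enumerate}[(a)]
\item $\B\chi_\Omega\in F^s_{p,q}(\Omega)$.
\item $\partial\Omega$ is chord-arc and $N\in B^{s-1/p}_{p,p}(\partial\Omega)$.
\end{enumerate}
If $sp>2$, they are also equivalent to
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $\B_\Omega$ is bounded in $F^s_{p,q}(\Omega)$.
\end{enumerate}
\end{theorem}

For low smoothness there is a linear estimate, which holds without rectifiability. Write $\Gamma=\partial\Omega$, $\Omega_e=\C\setminus\overline\Omega$ and $\delta(z)=\dist(z,\Gamma)$. Let $\varphi$ map $\Omega_e$ conformally onto $\{|w|>1\}$, fixing $\infty$. After a translation and a dilation we may assume that $\varphi(z)=z+O(1/z)$, and then we say that $\Omega$ is \emph{normalized}.

\begin{theorem}\label{theoLinear}
Let $\Omega$ be a normalized $K$-quasidisk, $1<p<\infty$, $1\leq q\leq\infty$ and $1/p\leq s<1+1/p$. Then
$$1+\norm{\B\chi_\Omega}_{F^s_{p,q}(\Omega)}\approx 1+\norm{\delta^{1-s}\varphi''/\varphi'}_{L^p(\Omega_e)},$$
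with constants depending only on $K,s,p,q$. If $s>1/p$ and $\Gamma$ is chord-arc, both sides are comparable to $\norm{N}_{B^{s-1/p}_{p,p}(\Gamma)}$, with constants depending also on the chord-arc constant.
\end{theorem}

Two choices of indices give classical families of curves. Recall that a quasicircle is \emph{Weil-Petersson} when $\varphi''/\varphi'\in L^2(\Omega_e)$; many equivalent definitions are collected in \cite{Bis}. The first statement below should be compared with the criterion of Bishop and Jones \cite{BJ} in terms of the Schwarzian derivative.

\begin{corollary}\label{coroCurves}
Let $\Omega$ be a normalized $K$-quasidisk. Then $\Gamma$ is rectifiable if and only if $\B\chi_\Omega\in W^{1/2,2}(\Omega)$, and its length is comparable to $1+\norm{\B\chi_\Omega}^2_{W^{1/2,2}(\Omega)}$. Moreover, $\Gamma$ is Weil-Petersson if and only if $\B\chi_\Omega\in W^{1,2}(\Omega)$.
\end{corollary}

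For $p\leq2$, Prats and Tolsa \cite{PT} characterized the boundedness of $\B_\Omega$ in $W^{1,p}$ of a Lipschitz domain by a Carleson condition on $\nabla\B\chi_\Omega$. We obtain a condition which does not involve the operator. Let ${\rm cap}_p(E)$ be the infimum of $\norm{F}^p_{W^{1,p}(\C)}$ over $F\in C^\infty_c(\C)$ with $F\geq1$ on $E$.

\begin{theorem}\label{theoCapacity}
Let $\Omega$ be a bounded quasidisk and $1<p<\infty$. Then $\B_\Omega$ is bounded in $W^{1,p}(\Omega)$ if and only if there is a constant $C$ such that
$$\int_{E\cap\Omega_e}|\varphi''/\varphi'|^p\,dA\leq C\,{\rm cap}_p(E)\qquad\mbox{for every compact }E\subset\C.$$
\end{theorem}

All these results rest on the extension operator of Jones \cite{Jon}, in the form used by Prats \cite{Pra19} for Triebel-Lizorkin spaces. There, a polynomial is copied from each symmetrized Whitney cube, and the errors are telescoped along chains. We apply this to the holomorphic function $\bar z-\Cau\chi_\Omega$. The polynomials are then holomorphic, so the $\db$-derivative of the extension consists of the telescoped errors alone. The outcome is an \emph{approximate Schwarz function}, that is, a locally Lipschitz function $S:\Omega_e\to\C$ with bounded support such that
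\begin{equation}\label{eqSchwarz}
|S(z)-\bar z|\leq C_S\,\delta(z)\qquad\mbox{and}\qquad|\db S(z)|\leq C_S\qquad\mbox{in }\Omega_e.
\end{equation}
We measure its quality by $\E_s(S):=\norm{\delta^{-s}\db S}_{L^p(\Omega_e)}$.

\begin{theorem}\label{theoSchwarz}
Let $\Omega$ be a normalized $K$-quasidisk, $1<p<\infty$, $1\leq q\leq\infty$ and $s>0$. There is an approximate Schwarz function with $C_S\lesssim1$ and $\E_s(S)\lesssim1+\norm{\B\chi_\Omega}_{F^s_{p,q}(\Omega)}$. Conversely, every approximate Schwarz function satisfies $\norm{\B\chi_\Omega}_{F^s_{p,q}(\Omega)}\lesssim_{C_S}1+\E_s(S)$.
\end{theorem}

Several other ideas are borrowed. Continuing a Riemann map across the circle by means of a holomorphic Schwarz function is classical, see \cite{Sak,Sha}. Measuring smoothness by the $\db$-derivative of an extension, and estimating conformal maps from it with the Cauchy-Green formula, is the method of Dyn'kin \cite{Dyn93,Dyn97}. In the H\"older scale, converse results of this type can be extracted from the theory of the no-sign obstacle problem, see \cite{ALS,CV}. That theory does not give the Besov exponent, and for $sp\leq2$ the function $\B\chi_\Omega$ may be unbounded.

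Some hypothesis on $\Omega$ is necessary. The map $\psi(w)=w+1/(2w^2)$ sends $\{|w|>1\}$ onto the exterior of a deltoid, which has three cusps. The function equal to $\bar z-z^2/2$ in the deltoid and to $1/(2w)-1/(8w^4)$ at the exterior point $z=\psi(w)$ is continuous. Hence it is $\Cau\chi_\Omega$, and $\B\chi_\Omega(z)=-z$ in $\Omega$. We do not treat multiply connected domains, nor the boundedness of $\B_\Omega$ for $sp\leq2$ in spaces other than $W^{1,p}$.

Section \ref{secQuasidisks} collects the facts on quasidisks and function spaces that we quote. Section \ref{secExtension} contains the main work. There we prove Theorem \ref{theoSchwarz} and bound the Riemann map in terms of $\db S$, by an absorption argument which takes the place of flatness. The remaining results are deduced in Section \ref{secMain}. The computations with the normal vector are left to the appendix.

We write $X\lesssim Y$ when $X\leq CY$, and $X\approx Y$ when this holds in both directions. Unless otherwise stated, $C$ depends only on $K$, on the indices, and on $C_S$ if a function $S$ is given.

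\section{Quasidisks}\label{secQuasidisks}
\begin{definition}\label{defQuasidisk}
A \emph{$K$-quasidisk} is the image of the unit disk $\D$ under a $K$-quasiconformal homeomorphism of $\C$. A rectifiable Jordan curve $\Gamma$ is \emph{chord-arc} if the shorter arc between any two of its points has length at most a constant times their distance. In that case $\norm{u}_{B^\sigma_{p,p}(\Gamma)}:=\norm{u\circ\gamma}_{B^\sigma_{p,p}(\T)}$, where $\gamma:\T=\partial\D\to\Gamma$ is a parametrization with constant speed.
\end{definition}

A Jordan domain with Lipschitz boundary is chord-arc, a chord-arc domain is a quasidisk, and a quasidisk is a uniform domain whose boundary has zero area (see \cite{Pom92,Jon}). From now on $\Omega$ is a normalized $K$-quasidisk. In particular $|z|\leq2$ on $\overline\Omega$, and the diameter of $\Omega$ is at least $2$.

Let $\W_1$ and $\W_2$ be Whitney coverings of $\Omega$ and $\Omega_e$ by closed dyadic squares with $20\ell(Q)\leq\dist(Q,\Gamma)\leq50\ell(Q)$. We write $Q\sim R$ when two squares of the same covering intersect. Fix a smooth partition of unity $\{\eta_Q\}_{Q\in\W_2}$ with $0\leq\eta_Q\leq\chi_{\frac{11}{10}Q}$ and $|\nabla\eta_Q|\lesssim\ell(Q)^{-1}$. On $Q$ only the functions $\eta_R$ with $R\sim Q$ are nonzero.

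\begin{lemma}[see {\cite[Lemmas 2.4--2.8]{Jon}} and {\cite[Section 3]{Pra19}}]\label{lemJones}
There is $\ell_0\approx1$ such that every $Q\in\W_2$ with $\ell(Q)\leq\ell_0$ has a \emph{symmetrized square} $Q^*\in\W_1$ with $\ell(Q^*)\approx\ell(Q)$ and $\dist(Q,Q^*)\lesssim\ell(Q)$. If $Q\sim R$ are two such squares, there is a chain $Q^*=L_1\sim L_2\sim\dots\sim L_n=R^*$ in $\W_1$ with $n\lesssim1$.
\end{lemma}

Let $\psi=\varphi^{-1}$, $d(w)=\big||w|-1\big|$, $w^*=1/\bar w$, $A=\{1<|w|\leq2\}$ and $\Sigma=\psi(A)$. By Koebe's theorems,
\begin{equation}\label{eqKoebe}
\delta(\psi(w))\approx d(w)|\psi'(w)|\qquad\mbox{and}\qquad \left(\delta\left|\frac{\varphi''}{\varphi'}\right|\right)(\psi(w))\approx d(w)\left|\frac{\psi''(w)}{\psi'(w)}\right|\lesssim1 .
\end{equation}
By the area theorem, on $\Omega_e\setminus\Sigma$ we have $\delta\geq c_0$ for an absolute constant $c_0>0$, and $|\varphi''/\varphi'|\lesssim\delta^{-3}$. So this region contributes only a constant to the norms of $\varphi''/\varphi'$ in the introduction.

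\begin{definition}
Let $I\subset\T$ be a dyadic arc of normalized length $|I|=2^{-n}$, $n\geq0$. Its \emph{box} is
$$T_I=\{r\zeta:\ \zeta\in I,\ 1+|I|/2<r\leq1+|I|\}.$$
We fix $w_I\in T_I$ and put $\ell_I=|I||\psi'(w_I)|$. We write $I^m$ for the ancestor of $I$ of length $2^m|I|$, and $3I$ for the union of $I$ and the adjacent arcs of the same length. The \emph{shadow} of $I$ is the family of dyadic arcs
$$\SH(I)=\{J:\ J\subset3I,\ |J|\leq|I|\}.$$
\end{definition}

The boxes tile $A$. By Koebe's theorems, $|\psi'|\approx\ell_I/|I|$ on $T_I$. The set $\psi(T_I)$ has area $\approx\ell_I^2$, and both its diameter and its distance to $\Gamma$ are $\approx\ell_I$. Also $\ell_\T\approx1$, and $\ell_I\approx\ell_{I'}$ if $I'$ is the parent of $I$ or an adjacent arc of the same length.

\begin{lemma}[see {\cite[Theorems 5.2 and 5.7]{Pom92}}]
There is $\alpha=\alpha(K)>0$ such that
\begin{equation}\label{eqDistortion}
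\left(\frac{|J|}{|I|}\right)^{2-\alpha}\lesssim\frac{\ell_J}{\ell_I}\lesssim\left(\frac{|J|}{|I|}\right)^{\alpha}\qquad\mbox{for }J\in\SH(I).
\end{equation}
\end{lemma}
The quoted theorems concern maps of $\D$ onto John and linearly connected domains. We apply them to
\begin{equation}\label{eqInverted}
\psi_0(w)=\frac1{\psi(1/w)-z_0},\qquad\mbox{where }z_0\in\Omega\mbox{ and }\delta(z_0)\approx1,
\end{equation}
which maps $\D$ onto a quasidisk and satisfies $|\psi_0'(1/w)|\approx|\psi'(w)|$ on $A$.

Let $M$ be the Hardy-Littlewood maximal operator, which is bounded in $L^p$. Splitting into dyadic annuli gives, for $t,\nu>0$,
\begin{equation}\label{eqMaximal}
\int_\C\frac{t^\nu|u(\zeta)|}{(t+|z-\zeta|)^{2+\nu}}\,dA(\zeta)\lesssim_\nu Mu(z).
\end{equation}

\begin{lemma}[see {\cite[2.7.1, 2.8.2, 5.2.2]{Tri83}, \cite[2.3.3, 3.5.1]{Tri92}, \cite[13.8]{Tri97}}]\label{lemSpaces}
Let $1<p<\infty$, $1\leq q\leq\infty$, $s>0$, and let $m>s$ be an integer.
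\begin{enumerate}[1)]
\item $\B$ and multiplication by a test function are bounded in $F^s_{p,q}(\C)$. If $sp>2$, then $F^s_{p,q}(\C)\subset L^\infty$.
\item The function $F^\sharp(z)=\sup_{t>0}t^{-s}\inf_{\deg P<m}\fint_{B(z,t)}|F-P|$ satisfies $\norm{F^\sharp}_{L^p}\lesssim\norm{F}_{F^s_{p,q}(\C)}$.
\item Let $\{Q\}$ be dyadic squares with disjoint interiors and $\ell(Q)\leq1$. If $\phi_Q\in C^\infty_c(2Q)$ and $|\nabla^j\phi_Q|\leq\mu_Q\ell(Q)^{-j}$ for $0\leq j\leq m$, then
$$\Big\|\sum_Q\phi_Q\Big\|^p_{F^s_{p,q}(\C)}\lesssim\sum_Q\mu_Q^p\,\ell(Q)^{2-sp}.$$
\end{enumerate}
\end{lemma}

Let $\rho_t$ be a smooth radial mollifier supported in $B(0,t)$. Suppose that $f$ is holomorphic in $\Omega$ and $F|_\Omega=f$. For $t=\delta(z)/2$ and $\deg P<m$, the mean value property gives $f^{(m)}(z)=((F-P)*\partial^m\rho_t)(z)$. Thus $\delta^{m-s}|f^{(m)}|\lesssim F^\sharp$, and
\begin{equation}\label{eqHolomorphic}
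\big\|\delta^{m-s}f^{(m)}\big\|_{L^p(\Omega)}\lesssim\norm{f}_{F^s_{p,q}(\Omega)}.
\end{equation}

\section{Jones' extension as a Schwarz function}\label{secExtension}
Approximate Schwarz functions need only be constructed near $\Gamma$. Indeed, suppose that $S_0$ is locally Lipschitz and satisfies \eqref{eqSchwarz} in $\{z\in\Omega_e:\delta(z)<3c\}$, where $3c\leq c_0$. Let
\begin{equation}\label{eqCutoff}
S=\theta_cS_0,\qquad\theta_c=\min\{1,\max\{0,2-\delta/c\}\}.
\end{equation}
Then $S$ is an approximate Schwarz function which vanishes outside $\Sigma$. It equals $S_0$ where $\delta\leq c$, so $\E_s(S)$ exceeds the corresponding norm of $S_0$ by at most a constant. We assume throughout that $S$ has been cut off in this way.

The function $h=\bar z-\Cau\chi_\Omega$ is holomorphic in $\Omega$, and $h'=-\B\chi_\Omega$ there. If $D\supset\Omega$ is a disk, then $\B\chi_D=0$ in $D$, so $h'=\B\chi_{D\setminus\Omega}$ in $\Omega$. Differentiating and letting $D$ grow, for $m\geq1$ and $z\in\Omega$ we get
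\begin{equation}\label{eqH}
h^{(m+1)}(z)=(-1)^{m+1}\frac{(m+1)!}{\pi}\int_{\Omega_e}\frac{dA(\zeta)}{(z-\zeta)^{m+2}},\qquad\delta(z)^m|h^{(m+1)}(z)|\lesssim1.
\end{equation}

\begin{lemma}\label{lemExtension}
For every $m\geq1$ there are constants $c,C\approx1$ and an approximate Schwarz function with $C_S\lesssim1$ such that, for almost every $z\in\Sigma$,
\begin{equation}\label{eqPointwise}
|\db S(z)|\lesssim\chi_{\{\delta\geq c\}}(z)+\frac1{\delta(z)^2}\int_{\Delta(z)}\delta^m|h^{(m+1)}|\,dA,
\end{equation}
where $\Delta(z)=\{x\in\Omega:\ |x-z|\leq C\delta(z),\ \delta(x)\geq\delta(z)/C\}$.
\end{lemma}
\begin{proof}
For $L\in\W_1$, let $H_L$ be the Taylor polynomial of degree $m$ of $h$ at the center of $L$. Define
$$S_0=\Cau\chi_\Omega+\sum_{Q\in\W_2:\ \ell(Q)\leq\ell_0}\eta_QH_{Q^*}\qquad\mbox{in }\Omega_e.$$
We work in $\{\delta<3c\}$, with $c$ so small that the squares meeting this set, and their neighbors, have side at most $\ell_0$.

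First we estimate $S_0-\bar z$. For every disk $B(x,r)$ there is a holomorphic affine function $\Lambda$ with $|\Cau\chi_\Omega-\Lambda|\lesssim r$ on it. To see this, note that the integral over $B(x,2r)$ contributes $O(r)$. For $\zeta\notin B(x,2r)$, the kernel differs from its first order Taylor polynomial at $x$ by $O(r^2|\zeta-x|^{-3})$, which also contributes $O(r)$.

Let $x$ be the center of $Q$, and take $r\approx\ell(Q)$ with $2Q\cup2Q^*\subset B(x,r)$. The holomorphic function $h+\Lambda-\bar x$ is $O(r)$ on $2Q^*$. Its Taylor polynomial is $H_{Q^*}+\Lambda-\bar x$, which is $O(r)$ on $B(x,r)$ by Cauchy's estimates. Hence $|\Cau\chi_\Omega+H_{Q^*}-\bar z|\lesssim\ell(Q)$ on $2Q$, and so $|S_0-\bar z|\lesssim\delta$.

Next, $\Cau\chi_\Omega$ is holomorphic in $\Omega_e$ and $\sum_R\db\eta_R=0$. Therefore
$$\db S_0=\sum_{R\sim Q}\db\eta_R\,(H_{R^*}-H_{Q^*})\qquad\mbox{on }Q.$$
Write $H_{R^*}-H_{Q^*}$ as a telescopic sum along the chain of Lemma \ref{lemJones}. All its squares have side $\approx\ell(Q)$ and lie at distance $\lesssim\ell(Q)$ from $Q$. For each of them, Taylor's formula and the mean value property give
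$$\sup_{2L}|h-H_L|\lesssim\ell(Q)^{m+1}\fint_{3L}|h^{(m+1)}|.$$
If $L\sim L'$ are consecutive, then $2L\cap2L'$ contains a disk of radius $\approx\ell(Q)$. Norms on polynomials of degree at most $m$ are equivalent, so
$$\sup_Q|H_L-H_{L'}|\lesssim\ell(Q)^{m-1}\int_{3L\cup3L'}|h^{(m+1)}|.$$
For $z\in Q$ and $C$ large, all the squares $3L$ lie in $\Delta(z)$. Thus $|\db S_0(z)|$ is bounded by the last term of \eqref{eqPointwise}, which is $\lesssim1$ by \eqref{eqH}. The lemma follows after the cut-off \eqref{eqCutoff}.
\end{proof}

In the opposite direction, we use $S$ to solve a $\db$-equation in $\Omega_e$, up to an error, with zero boundary values. The next lemma explains why this is enough.

\begin{lemma}\label{lemError}
Let $F\in F^s_{p,q}(\C)$ be supported in $B(0,3)$. Let $U$ be locally Lipschitz in $\Omega_e$ and vanish outside $B(0,10)$, with $U/\delta$ and $\db U$ bounded. Then
$$\norm{\B_\Omega F}_{F^s_{p,q}(\Omega)}\lesssim\norm{F}_{F^s_{p,q}(\C)}+\bigg(\sum_{Q\in\W_2}\Big(\fint_Q|F-\db U|\Big)^p\ell(Q)^{2-sp}\bigg)^{\frac1p}.$$
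\end{lemma}
\begin{proof}
The function $U_\varepsilon=(1-\theta_\varepsilon)U$ is Lipschitz with compact support in $\Omega_e$. So $\B(\db U_\varepsilon)=\partial U_\varepsilon=0$ in $\Omega$. Since $|U\db\theta_\varepsilon|\leq C\chi_{\{\varepsilon\leq\delta\leq2\varepsilon\}}$, we have $\db U_\varepsilon\to\chi_{\Omega_e}\db U$ in $L^1$. Hence $\B(\chi_{\Omega_e}\db U)=0$ in $\Omega$, and
$$\B_\Omega F=\B F-\B G\quad\mbox{in }\Omega,\qquad\mbox{where }G=\chi_{\Omega_e}(F-\db U).$$
Put $\phi_Q=(\chi_QG)*\rho_{\ell(Q)/4}$. For $z\in\Omega$ the kernel $(z-\zeta)^{-2}$ is holomorphic in $\zeta\in\Omega_e$. By the mean value property, $\B G=\B(\sum_Q\phi_Q)$ in $\Omega$. Now apply parts 1) and 3) of Lemma \ref{lemSpaces}, with $\mu_Q=C\fint_Q|G|$.
\end{proof}

\begin{proposition}\label{propBounded}
Let $S$ be an approximate Schwarz function, and let $F\in F^s_{p,q}(\C)\cap L^\infty$ be supported in $B(0,3)$. Then
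$$\norm{\B_\Omega F}_{F^s_{p,q}(\Omega)}\lesssim\norm{F}_{F^s_{p,q}(\C)}+\norm{F}_{L^\infty}\E_s(S).$$
\end{proposition}
\begin{proof}
Fix an integer $m>s$. For $Q\in\W_2$, let $P_Q$ be a best approximation of $F$ in $L^1(2Q)$ among the polynomials of degree less than $m$. Write $\omega_Q=\ell(Q)^s\inf_QF^\sharp$. Then $P_Q=0$ if $F=0$ on $2Q$, and for $R\sim Q$ we have
$$\fint_{2Q}|F-P_Q|\lesssim\omega_Q,\qquad\sup_Q|P_Q|\lesssim\norm{F}_{L^\infty},\qquad\sup_Q|P_Q-P_R|\lesssim\omega_Q+\omega_R.$$
Every polynomial on the plane is $P(z)=\mathbf P(z,\bar z)$ for a unique polynomial $\mathbf P$ in two complex variables. By equivalence of norms, $|\mathbf P(z,t)|\lesssim\sup_Q|P|$ when $\deg P<m$, $z\in2Q$ and $|t-\bar z|\lesssim\ell(Q)$. Define
$$U=\sum_{Q\in\W_2}\eta_QU_Q,\qquad U_Q(z)=\int_{S(z)}^{\bar z}\mathbf P_Q(z,t)\,dt.$$
Then $\db U_Q=P_Q-\mathbf P_Q(z,S)\,\db S$. By \eqref{eqSchwarz}, $|U_Q|\lesssim\ell(Q)\norm{F}_{L^\infty}$ on $2Q$, so $U$ satisfies the hypotheses of Lemma \ref{lemError}. On $Q$ we have
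\begin{align*}
F-\db U&=\sum_{R\sim Q}\eta_R(F-P_R)-\sum_{R\sim Q}\db\eta_R\,(U_R-U_Q)+\db S\sum_{R\sim Q}\eta_R\mathbf P_R(z,S)\\
&=:\boxed{1}+\boxed{2}+\boxed{3}.
\end{align*}
The mean of $|\boxed{1}|$ over $Q$ is $\lesssim\sum_{R\sim Q}\omega_R$. The same bound holds for $\boxed{2}$, because $|U_R-U_Q|\lesssim\ell(Q)(\omega_Q+\omega_R)$. Finally $|\boxed{3}|\lesssim\norm{F}_{L^\infty}|\db S|$. Since $\sum_Q\omega_Q^p\ell(Q)^{2-sp}\leq\norm{F^\sharp}_{L^p}^p$, the result follows from Lemmas \ref{lemError} and \ref{lemSpaces}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoSchwarz}]
Take $S$ from Lemma \ref{lemExtension} with $m>s$. By \eqref{eqPointwise},
$$\delta^{-s}|\db S|\lesssim\chi_\Sigma+M\big(\chi_\Omega\delta^{m-s}h^{(m+1)}\big).$$
The first claim follows from \eqref{eqHolomorphic} applied to $h'=-\B\chi_\Omega$. The second is Proposition \ref{propBounded} for a test function $F$ equal to $1$ on $\Omega$.
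\end{proof}

We now pass from $S$ to the Riemann map.

\begin{lemma}\label{lemGreen}
Let $S$ be an approximate Schwarz function and $a=|\db S|\circ\psi$. For $k\geq1$ and $w\in A$,
\begin{equation}\label{eqGreen}
|\psi^{(k+1)}(w)|\lesssim_k\int_A\frac{a(\xi)\,|\psi'(\xi)|}{(d(w)+d(\xi)+|w-\xi|)^{k+2}}\,dA(\xi).
\end{equation}
\end{lemma}
\begin{proof}
For $\zeta\in\D$ let $\Psi(\zeta)=\overline{S(\psi(\zeta^*))}$. This function is locally Lipschitz and vanishes for $|\zeta|<1/2$. By \eqref{eqSchwarz} it extends continuously to $\T$, where it equals $\psi$. The chain rule gives
$$|\db\Psi(\zeta)|=a(\zeta^*)\,|\psi'(\zeta^*)|\,|\zeta|^{-2},$$
which is integrable because $\psi'\in L^2(A)$. Recall that $\psi(w)=w+O(1/w)$. Green's formula on $\{|\zeta|<r\}$, with $r\to1$, gives for $|w|>1$
$$\psi(w)-w=\frac1{2\pi i}\int_\T\frac{\psi(\zeta)}{w-\zeta}\,d\zeta=\frac1\pi\int_\D\frac{\db\Psi(\zeta)}{w-\zeta}\,dA(\zeta).$$
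Differentiate $k+1$ times and substitute $\zeta=\xi^*$. For $w,\xi\in A$ we have $|w-\xi^*|\approx|w\bar\xi-1|$, and this is at least $|w-\xi|$ and at least $d(w)+d(\xi)$.
\end{proof}

Estimate \eqref{eqGreen} is linear in $a$, but it involves the weight $|\psi'|$, which may be very singular for large $K$. The next proposition overcomes this. Put
$$a_I=\fint_{T_I}a,\qquad b_I=\sup_{T_I}\,d\left|\frac{\psi''}{\psi'}\right|,\qquad\tau=2-sp,\qquad\norm{x_I}_\tau=\Big(\sum_Ix_I^p\,\ell_I^\tau\Big)^{\frac1p}.$$
Both $a_I$ and $b_I$ are $\lesssim1$. By Jensen's inequality and a change of variables, $\norm{a_I}_\tau\lesssim\E_s(S)$. The weights $f_I$ below are needed only for Theorem \ref{theoCapacity}; elsewhere $f_I=1$ and $\lambda_I=0$.

\begin{proposition}\label{propAbsorption}
Let $1/p\leq s<1+1/p$, that is, $1-p<\tau\leq1$. Let $f_I\geq0$ be numbers indexed by the dyadic arcs. Let $\lambda_I$ be the maximum of $|f_I-f_{I'}|$ over the parent $I'$ of $I$ and the adjacent arcs $I'$ of the same length, with $\lambda_\T=0$. Then
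$$\norm{(b_I+|I|)f_I}_\tau\lesssim f_\T+\norm{a_If_I+\lambda_I}_\tau.$$
\end{proposition}
\begin{proof}
For a nonnegative sequence $x$, define its mean on shadows by
\begin{equation}\label{eqTilde}
\widetilde x_P=\sum_{J\in\SH(P)}x_J\frac{\ell_J|J|}{\ell_P|P|}.
\end{equation}
By Lemma \ref{lemShadows} below, $\widetilde a_P\lesssim1$, and the numbers $Y_P:=(\widetilde a_Pf_P+\lambda_P)^p\ell_P^\tau$ satisfy
\begin{equation}\label{eqY}
\sum_PY_P\lesssim\norm{a_If_I+\lambda_I}_\tau^p.
\end{equation}

Given $I$ and $J$, let $P$ be the smallest dyadic arc containing $I$ with $J\in\SH(P)$. Then $P=I$, or $|J|=|P|$, or $\dist(I,J)\gtrsim|P|$. In each case $d(w)+d(\xi)+|w-\xi|\gtrsim|P|$ for $w\in T_I$ and $\xi\in T_J$. Since $\int_{T_J}a|\psi'|\approx a_J\ell_J|J|$, estimate \eqref{eqGreen} with $k=1$ gives
$$b_I\lesssim c_I:=\sum_{P\supset I}\frac{|I|^2\ell_P}{|P|^2\ell_I}\,\widetilde a_P.$$
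The lower bound in \eqref{eqDistortion} yields
\begin{equation}\label{eqMemory}
c_I\lesssim\sum_{m\geq0}2^{-m\alpha}\,\widetilde a_{I^m}\lesssim1,
\end{equation}
where the sum runs over the existing ancestors. Moreover, for $I\neq\T$,
\begin{equation}\label{eqRecursion}
c_I=\widetilde a_I+\frac{\ell_{I^1}}{4\ell_I}\,c_{I^1}.
\end{equation}
Put $e_I=c_I+|I|\lesssim1$ and $X_I=(e_If_I)^p\ell_I^\tau$. We need to bound $\sum_IX_I$. Clearly $X_\T\lesssim f_\T^p$. Let $0<\varepsilon<1$ be chosen below. We call an arc $I\neq\T$ \emph{good} if $c_I\leq\varepsilon$, and \emph{bad} otherwise.

Let $I$ be good. By \eqref{eqRecursion} we have $c_{I^1}\lesssim\varepsilon$, so $b_I+b_{I^1}\lesssim\varepsilon$. Join $w_I$ to $w_{I^1}$ by a path of length $\lesssim|I|$ in the closure of $T_I\cup T_{I^1}$. Integrating $\psi''/\psi'$ along it, we find
$$e^{-C\varepsilon}\leq\frac{2\ell_I}{\ell_{I^1}}\leq e^{C\varepsilon}.$$
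Then \eqref{eqRecursion} gives $e_I\leq\widetilde a_I+\frac12e^{C\varepsilon}e_{I^1}$. Since $f_I\leq f_{I^1}+\lambda_I$,
$$e_If_I\leq\widetilde a_If_I+C\lambda_I+\tfrac12e^{C\varepsilon}e_{I^1}f_{I^1}.$$
Using $(x+y)^p\leq C_\varepsilon x^p+e^\varepsilon y^p$ and $\ell_I^\tau\leq2^{-\tau}e^{C|\tau|\varepsilon}\ell_{I^1}^\tau$, we obtain
\begin{equation}\label{eqGood}
X_I\leq C_\varepsilon Y_I+2^{-p-\tau}e^{C'\varepsilon}X_{I^1},
\end{equation}
with $C'$ independent of $\varepsilon$. As $p+\tau>1$, we can fix $\varepsilon$ so that $\kappa:=2^{1-p-\tau}e^{C'\varepsilon}<1$.

Let $I$ be bad. Choose $m_0\lesssim1$ such that the terms with $m>m_0$ contribute at most $\varepsilon/2$ to the bound for $c_I$ in \eqref{eqMemory}. Then $\widetilde a_{I^m}\gtrsim1$ for some $m\leq m_0$, and consequently
$$e_If_I\lesssim f_I\leq f_{I^m}+\sum_{j<m}\lambda_{I^j}\lesssim\sum_{j\leq m_0}\big(\widetilde a_{I^j}f_{I^j}+\lambda_{I^j}\big).$$
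Since $\ell_{I^j}\approx\ell_I$ for $j\leq m_0$, it follows that
\begin{equation}\label{eqBad}
X_I\lesssim\sum_{j\leq m_0}Y_{I^j}.
\end{equation}

Now add \eqref{eqGood} and \eqref{eqBad} over the arcs with $|I|\geq2^{-n}$. Each arc has two children, and fewer than $2^{m_0+1}$ descendants within $m_0$ generations. Thus
$$\sum_{|I|\geq2^{-n}}X_I\leq Cf_\T^p+C\sum_PY_P+\kappa\sum_{|I|\geq2^{-n}}X_I.$$
The last sum is finite and can be absorbed. Let $n\to\infty$ and use \eqref{eqY}.
\end{proof}

We still have to justify the properties of the means \eqref{eqTilde}.

\begin{lemma}\label{lemShadows}
Let $\tau\leq1$. For every nonnegative sequence $x$ we have $\sup_P\widetilde x_P\lesssim\sup_Ix_I$ and $\norm{\widetilde x_P}_\tau\lesssim\norm{x_I}_\tau$. Moreover $\widetilde a_Pf_P\lesssim\widetilde y_P$, where $y_I=a_If_I+\lambda_I$.
\end{lemma}
\begin{proof}
The arcs of one generation in $\SH(P)$ have total length at most $3|P|$. By the upper bound in \eqref{eqDistortion},
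\begin{equation}\label{eqPacking}
\sum_{J\in\SH(P)}\ell_J|J|\lesssim\ell_P|P|.
\end{equation}
This gives the first claim. By Jensen's inequality, it also gives
$$\sum_P\widetilde x_P^{\,p}\,\ell_P^\tau\lesssim\sum_Jx_J^p\,\ell_J^\tau\sum_{P:\,J\in\SH(P)}\left(\frac{\ell_J}{\ell_P}\right)^{1-\tau}\frac{|J|}{|P|}.$$
The inner sum is bounded, because $\ell_J\lesssim\ell_P$ and at most three arcs $P$ occur in each generation.

For the last claim, go from $J\in\SH(P)$ up through its ancestors until reaching $P$ or an arc adjacent to $P$. This shows that $f_P\leq f_J+\sum_{L\in\SH(P):\,L\supset J}\lambda_L$. Using $a_J\lesssim1$, changing the order of summation and applying \eqref{eqPacking} to $L$, we get
$$\widetilde a_Pf_P\lesssim\sum_{J\in\SH(P)}a_Jf_J\frac{\ell_J|J|}{\ell_P|P|}+\sum_{L\in\SH(P)}\lambda_L\sum_{J\subset L}\frac{\ell_J|J|}{\ell_P|P|}\lesssim\widetilde y_P.\qedhere$$
\end{proof}

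\section{Proof of the main results}\label{secMain}
\begin{proof}[Proof of Theorem \ref{theoLinear}]
For any approximate Schwarz function, \eqref{eqKoebe} and Proposition \ref{propAbsorption} with $f_I=1$ give
\begin{equation}\label{eqPhi}
\norm{\delta^{1-s}\big(|\varphi''/\varphi'|+|\varphi'|\big)}_{L^p(\Sigma)}\lesssim\norm{b_I+|I|}_\tau\lesssim1+\E_s(S).
\end{equation}
Together with Theorem \ref{theoSchwarz}, this proves one inequality.

For the other, define $S_0(\psi(w))=\overline{\psi(w)+\psi'(w)(w^*-w)}$ for $w\in A$. Since $w^*$ is antiholomorphic, we have $|\db S_0|\circ\psi=|w^*-w|\,|\psi''/\psi'|$. By \eqref{eqKoebe}, $S_0$ satisfies \eqref{eqSchwarz}. After the cut-off \eqref{eqCutoff} with $c=c_0/3$ we obtain an approximate Schwarz function with $C_S\lesssim1$ and
\begin{equation}\label{eqFromPhi}
|\db S|\lesssim\chi_\Sigma\left(\delta|\varphi''/\varphi'|+\chi_{\{\delta\geq c\}}\right).
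\end{equation}
Now Theorem \ref{theoSchwarz} applies again.

The statement on chord-arc curves follows from \eqref{eqPhi}, Lemma \ref{lemLow} and Theorem \ref{theoSchwarz}. Note that $\norm{N}_{L^p(\Gamma)}\approx1$.
\end{proof}

We record that, by \eqref{eqKoebe},
\begin{equation}\label{eqChange}
\int_\Sigma\left|\frac{\varphi''}{\varphi'}\right|^p\delta^{(1-s)p}\,dA\approx\int_A\left|\frac{\psi''}{\psi'}\right|^pd^{(1-s)p}\,|\psi'|^{2-sp}\,dA.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Suppose first that $sp\leq2$. Then $s<1+1/p$, so by Theorem \ref{theoLinear} we only have to check that (a) forces $\Gamma$ to be chord-arc when $sp=2$. In that case \eqref{eqChange} gives $\int_A|(\log\psi')'|^pd^{p-2}\,dA<\infty$. Thus $\log\psi'(1/w)$ belongs to the analytic Besov space $B_p$ of the disk, which is contained in VMOA. For the map \eqref{eqInverted}, $\log\psi_0'$ differs from this function by one which is continuous on $\overline\D$. Hence $\log\psi_0'\in{\rm VMOA}$. By \cite{Pom78}, $\partial\psi_0(\D)$ is asymptotically smooth, and in particular chord-arc. So is $\Gamma$.

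Let now $sp>2$. Clearly (c) implies (a). If (b) holds, Lemma \ref{lemHigh} provides $S$ with $\E_s(S)<\infty$. Every element of $F^s_{p,q}(\Omega)$ has an extension of comparable norm supported in $B(0,3)$, and this extension is bounded. So (c) follows from Proposition \ref{propBounded}.

Assume (a), and let $S$ be given by Theorem \ref{theoSchwarz}. In the rest of this proof the constants may depend on $\Omega$. Choose $s'\leq s$ with $2/p<s'<1+1/p$. Then $\E_{s'}(S)<\infty$, and Proposition \ref{propAbsorption} for $s'$, together with \eqref{eqDistortion}, gives
$$b_I\lesssim\ell_I^{\,s'-2/p}\lesssim|I|^{\alpha(s'-2/p)}.$$
By the Hardy-Littlewood theorem, $\log\psi'$ is H\"older continuous on $\overline A$. Thus $|\psi'|\approx1$, and $\Gamma$ is a $C^1$ curve, hence chord-arc. In particular $u:=\chi_A\,d^{-s}a\in L^p$. Take an integer $k>s$. By \eqref{eqGreen} and \eqref{eqMaximal},
$$d(w)^{k-s}|\psi^{(k+1)}(w)|\lesssim\int_A\frac{d(w)^{k-s}\,u(\xi)}{(d(w)+|w-\xi|)^{2+k-s}}\,dA(\xi)\lesssim Mu(w).$$
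So $d^{k-s}\psi^{(k+1)}\in L^p(A)$. By Lemma \ref{lemCircle}, $\psi|_\T\in B^{s+1-1/p}_{p,p}(\T)$, and Lemma \ref{lemHigh} gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroCurves}]
The second statement is Theorem \ref{theoLinear} for $s=1$ and $p=q=2$. For $s=1/2$ and $p=2$, the right-hand side of \eqref{eqChange} is $4\int_A|(\sqrt{\psi'})'|^2\,d\,dA$. If $\sqrt{\psi'}=\sum_{n\geq0}u_nw^{-n}$, this is comparable to $\sum_{n\geq1}|u_n|^2$. Finally, $u_0=1$ and the length of $\Gamma$, finite or not, equals $2\pi\sum_{n\geq0}|u_n|^2$ (see \cite[Theorem 6.8]{Pom92}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoCapacity}]
We may assume that $\Omega$ is normalized. By Maz'ya's theorem (see \cite[Theorem 7.2.1]{AH}), the capacitary condition is equivalent to
\begin{equation}\label{eqTrace}
\norm{F\varphi''/\varphi'}_{L^p(\Omega_e)}\lesssim\norm{F}_{W^{1,p}(\C)}\qquad\mbox{for all }F\in C^\infty_c(\C).
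\end{equation}
Here and below the constants may depend on $\Omega$.

Assume \eqref{eqTrace} and take $S$ as in \eqref{eqFromPhi}. For $F\in C^\infty_c(B(0,3))$ let $U=(\bar z-S)F$. Then $F-\db U=F\db S-(\bar z-S)\db F$, so
$$\norm{\delta^{-1}(F-\db U)}_{L^p(\Omega_e)}\lesssim\norm{F}_{W^{1,p}(\C)}.$$
Lemma \ref{lemError} gives $\norm{\B_\Omega F}_{W^{1,p}(\Omega)}\lesssim\norm{F}_{W^{1,p}(\C)}$. By density, $\B_\Omega$ is bounded.

Conversely, assume that $\B_\Omega$ is bounded. Let $F\in C^\infty_c(\C)$ with $\norm{F}_{W^{1,p}}=1$. For $g=CM(|\nabla F|)$ we have $\norm{g}_{L^p}\lesssim1$ and the standard pointwise inequality
\begin{equation}\label{eqHajlasz}
|F(x)-F(y)|\leq|x-y|\,(g(x)+g(y)).
\end{equation}
As in \cite{PT}, we first freeze $F$. The function $v=\B(\chi_{\Omega_e}F)=\B F-\B_\Omega F$ is holomorphic in $\Omega$, and $\norm{\delta v''}_{L^p(\Omega)}\lesssim1$ by \eqref{eqHolomorphic}. For $z\in\Omega$, \eqref{eqH}, \eqref{eqHajlasz} and \eqref{eqMaximal} give
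$$\delta(z)\,|F(z)h'''(z)-v''(z)|\lesssim\delta(z)\int_{\Omega_e}\frac{|F(z)-F(\zeta)|}{|z-\zeta|^4}\,dA(\zeta)\lesssim g(z)+Mg(z).$$
Therefore $\norm{\delta Fh'''}_{L^p(\Omega)}\lesssim1$.

Take $S$ from Lemma \ref{lemExtension} with $m=2$. Multiply \eqref{eqPointwise} by $|F(z)|/\delta(z)$ and move $F$ inside the integral, using \eqref{eqHajlasz} and $\delta^2|h'''|\lesssim1$. We get
$$\delta^{-1}|F\db S|\lesssim|F|+M(\chi_\Omega\delta Fh''')+g+Mg,$$
so that $\norm{\delta^{-1}F\db S}_{L^p(\Omega_e)}\lesssim1$.

Finally we use Proposition \ref{propAbsorption} with $s=1$ and $\tau=2-p$. Let $f_I$ and $g_I$ be the means of $|F|\circ\psi$ and $g\circ\psi$ over $T_I$. Then $f_\T\lesssim1$ and $\norm{\ell_Ig_I}_\tau\lesssim\norm{g}_{L^p}$. By \eqref{eqHajlasz},
\begin{equation}\label{eqFreeze}
\big||F(z)|-f_I\big|\lesssim\ell_I(g(z)+g_I)\qquad\mbox{for }z\in\psi(T_I),
\end{equation}
and $|f_I-f_{I'}|\lesssim\ell_I(g_I+g_{I'})$ for the arcs $I'$ in the definition of $\lambda_I$. Thus $\norm{\lambda_I}_\tau\lesssim1$. Since $a$ is bounded, \eqref{eqFreeze} gives $a_If_I\lesssim\fint_{T_I}|F\db S|\circ\psi+\ell_Ig_I$, whence $\norm{a_If_I}_\tau\lesssim1$. The proposition yields $\norm{b_If_I}_\tau\lesssim1$. Using \eqref{eqFreeze} once more, together with \eqref{eqKoebe},
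$$\norm{F\varphi''/\varphi'}_{L^p(\Sigma)}\lesssim\norm{b_If_I}_\tau+\norm{g}_{L^p}\lesssim1.$$
As $\varphi''/\varphi'$ is bounded outside $\Sigma$, this is \eqref{eqTrace}.
\end{proof}

\appendix
\section{The normal vector}
Throughout the appendix $\sigma=s-1/p$, and $\mathbf t=iN$ is the unit tangent. The second half of the next lemma is a variant of the argument of \cite{CT}.

\begin{lemma}\label{lemLow}
Let $\Gamma$ be chord-arc and $0<\sigma<1$. With constants depending also on the chord-arc constant,
$$\norm{N}_{B^\sigma_{p,p}(\Gamma)}\lesssim1+\norm{\delta^{1-s}\big(|\varphi''/\varphi'|+|\varphi'|\big)}_{L^p(\Sigma)},$$
and there is an approximate Schwarz function with $C_S\lesssim1$ and $\E_s(S)\lesssim\norm{N}_{B^\sigma_{p,p}(\Gamma)}$.
\end{lemma}
\begin{proof}
Define a unit vector field in $\Sigma$ by $n(\psi(w))=w\psi'(w)/|w\psi'(w)|$. It satisfies $|\nabla n|\lesssim|\varphi''/\varphi'|+|\varphi'|$. Since $\Gamma$ is rectifiable, $n\circ\psi$ has nontangential limit $N\circ\psi$ almost everywhere on $\T$. Moreover, $\psi|_\T$ and its inverse preserve sets of zero length \cite[Theorem 6.8]{Pom92}.

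There is a bi-Lipschitz map $\Phi$ of $\C$ with $\Phi(\T)=\Gamma$ \cite[Section 7.4]{Pom92}. As $\varphi$ has a quasiconformal extension to $\C$, the map $\varphi\circ\Phi$ is quasisymmetric, and so it sends radii to nontangential curves. Hence $v=n\circ\Phi$ has radial limit $N\circ\Phi$ almost everywhere. On a thin annulus outside $\T$, the weighted trace theorem (see \cite{MR}) states that
$$\norm{v|_\T}_{B^\sigma_{p,p}(\T)}\lesssim\norm{v}_{L^\infty}+\norm{d^{1-\sigma-1/p}\nabla v}_{L^p}.$$
Bi-Lipschitz changes of variable preserve $B^\sigma_{p,p}$ for $\sigma<1$, and the first claim follows.

For the second, consider small squares $Q\in\W_2$. Let $z_Q\in\Gamma$ be a nearest point to $Q$, and let $\Gamma_Q$ be the subarc of length $C_0\ell(Q)$ centered at $z_Q$. We take $C_0$ so large that, for $R\sim Q$, the set $\Gamma_Q\cap\Gamma_R$ contains two points at distance $\approx\ell(Q)$. Put
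$$\beta_Q^p=\fint_{\Gamma_Q}\fint_{\Gamma_Q}|\mathbf t(x)-\mathbf t(y)|^p\,|dx|\,|dy|,$$
and choose a unit vector $t_Q$ with $\fint_{\Gamma_Q}|\mathbf t-t_Q|\leq\beta_Q$. Let $S_Q(z)=\bar z_Q+\bar t_Q^{\,2}(z-z_Q)$. The derivative of $S_Q-\bar z$ along $\Gamma$ is $\bar t_Q^{\,2}\mathbf t-\bar{\mathbf t}$, of modulus at most $2|\mathbf t-t_Q|$. So $|S_Q-\bar z|\lesssim\ell(Q)\beta_Q$ on $\Gamma_Q$.

For $R\sim Q$, the holomorphic affine function $S_Q-S_R$ is then $O(\ell(Q)(\beta_Q+\beta_R))$ at two points at distance $\approx\ell(Q)$, and therefore on $Q$. Thus $S_0=\sum_Q\eta_QS_Q$ satisfies \eqref{eqSchwarz} near $\Gamma$, with $|\db S_0|\lesssim\sum_{R\sim Q}\beta_R$ on $Q$. A pair $x,y\in\Gamma$ lies in $\Gamma_Q$ for boundedly many squares of each size, and only if $\ell(Q)\gtrsim|x-y|$. Hence
$$\sum_Q\beta_Q^p\,\ell(Q)^{2-sp}\lesssim\int_\Gamma\int_\Gamma\frac{|\mathbf t(x)-\mathbf t(y)|^p}{|x-y|^{1+\sigma p}}\,|dx|\,|dy|\lesssim\norm{N}^p_{B^\sigma_{p,p}(\Gamma)}.$$
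It remains to apply \eqref{eqCutoff}.
\end{proof}

\begin{lemma}[see {\cite[Appendix 2]{Pel} and \cite[Chapters 4 and 5]{RS}}]\label{lemCircle}
Let $r>0$ and let $n>r$ be an integer.
\begin{enumerate}[1)]
\item The Riesz projections are bounded in $B^r_{p,p}(\T)$. A function $u$ which is holomorphic in $\D$ or in $\{|w|>1\}$, and continuous up to $\T$, has boundary values in $B^r_{p,p}(\T)$ if and only if $d^{n-r-1/p}u^{(n)}\in L^p$ near $\T$.
\item If $\sigma>1/p$, then $B^\sigma_{p,p}(\T)$ consists of H\"older continuous functions and is stable under left composition with smooth functions. Its elements are pointwise multipliers of $B^r_{p,p}(\T)$ for $0<r\leq\sigma$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemHigh}
Let $sp>2$ and let $\Gamma$ be chord-arc. If $\psi|_\T\in B^{\sigma+1}_{p,p}(\T)$ and $\psi'$ does not vanish on $\T$, then $N\in B^\sigma_{p,p}(\Gamma)$. If $N\in B^\sigma_{p,p}(\Gamma)$, there is an approximate Schwarz function with $\E_s(S)<\infty$.
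\end{lemma}
\begin{proof}
Let $v(t)=\frac d{dt}\psi(e^{it})$. By Lemma \ref{lemCircle}, $v/|v|$ and $1/|v|$ belong to $B^\sigma_{p,p}$. Let $\chi$ be the $C^1$ diffeomorphism of $\mathbb R/2\pi\mathbb Z$ with $\chi(0)=0$ whose derivative is a constant multiple of $|v|$, and put $\mathcal Ru=u\circ\chi^{-1}$. This operator is bounded in $B^r_{p,p}$ for $0<r<1$. Since $(\mathcal Ru)'=\mathcal R(u'/\chi')$, if it is bounded in $B^r_{p,p}$ with $0<r\leq\sigma$, then it is bounded in $B^{r+1}_{p,p}$. So it is bounded for all non-integer $r\in(0,\sigma+1)$, and for $r=\sigma$ by real interpolation. As $\mathcal R(v/|v|)$ is the unit tangent in the constant speed parametrization, the first claim follows.

For the second claim, the constant speed parametrization $\gamma$ belongs to $B^{\sigma+1}_{p,p}(\T)$. Split it as $\gamma_++\gamma_-$, with $\gamma_+$ holomorphic inside $\T$ and $\gamma_-$ outside. Both parts lie in $B^{\sigma+1}_{p,p}\subset C^{1+\varepsilon}$ for some $0<\varepsilon<1$, so $|\gamma_\pm^{(j)}|\lesssim d^{1+\varepsilon-j}$ for $j\geq2$. Fix an integer $k>s$. Following \cite{Dyn93}, extend each part to the other side of $\T$ by
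$$\gamma_\pm(w)=\sum_{j=0}^k\frac{\gamma_\pm^{(j)}(w^*)}{j!}(w-w^*)^j.$$
On that side, near $\T$, the sum for $\db\gamma_\pm$ telescopes, and we get
$$|\db\gamma_\pm(w)|\lesssim d(w)^k|\gamma_\pm^{(k+1)}(w^*)|,\qquad\partial\gamma_\pm(w)=\gamma_\pm'(w^*)+O(d(w)^\varepsilon).$$
Thus $G=\gamma_++\gamma_-$ is $C^1$ near $\T$. On $\T$ it satisfies $G=\gamma$, $\db G=0$ and $\partial G\neq0$. By Lemma \ref{lemCircle}, $d^{-s}\db G\in L^p$ near $\T$.

It follows that $G$ is a bi-Lipschitz $C^1$ diffeomorphism of a thin annulus onto a neighborhood of $\Gamma$. Define $S_0(G(w))=\overline{G(w^*)}$. This function is Lipschitz and equals $\bar z$ on $\Gamma$, so it satisfies \eqref{eqSchwarz}. By the chain rule,
$$|\db S_0(G(w))|\lesssim|\db G(w)|+|\db G(w^*)|.$$
Hence $\delta^{-s}\db S_0\in L^p$ near $\Gamma$, and \eqref{eqCutoff} gives the required function.
\end{proof}

\end{document}
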